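\documentclass[aps,prd,nofootinbib,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Nev}{{\cal N}}
\begin{document}

\title{Minimal statistics and nuclear accuracy needed to separate\\
light and heavy neutrino exchange in $0\nu\beta\beta$ decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Non-interfering light and heavy neutrino contributions to neutrinoless double beta ($0\nu\beta\beta$) decay can in principle be separated by comparing isotopes, if the ratios of their nuclear matrix elements (NME) differ. We replace this algebraic condition by a sharp quantitative one. For any convex set of NME uncertainties, with arbitrary correlations, the difficulty of the separation is fixed by a single distance $D$ between the two sets of predicted rates. With both error probabilities at the $3\sigma$ level, every strategy needs on average at least $13.2/D^2$ decays in the least favorable case, whatever the exposures, stopping rule and statistical method. Without background, an explicit counting test needs fewer than two additional decays for $D\le1$. For pure light versus pure heavy exchange with independent logarithmic NME errors $\pm\delta$, we find $D=\max(0,\Delta-4\delta)$, where $\Delta$ is the logarithmic spread of the heavy-to-light NME ratios. For fifteen published NME sets, separation becomes impossible at errors between 1\% and 12\%, even if the ratios are known exactly. With correlated errors, more than two isotopes can be useful: a family of QRPA calculations is exactly degenerate in (Xe, Ge, Mo), but becomes separable with about 1600 decays if Te is added.
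\end{abstract}
\maketitle

\section{Introduction}
\label{Sec:Intro}

An observation of neutrinoless double beta ($0\nu\beta\beta$) decay,
\begin{equation}
(Z,\,A)\to(Z+2,\,A)+2e^-\ ,
\end{equation}
would establish lepton number violation, but would leave its origin open \cite{Review}. In left-right symmetric models, for example, the exchange of light Majorana neutrinos competes with that of heavy ones coupled to right-handed currents. The two amplitudes hardly interfere \cite{Halprin}, and the half-life $T_i$ of isotope $i$ is given by
\begin{equation}
\label{Rate}
S_i\equiv T_i^{-1}=G_i\left(M_{\nu,i}^2\,m_\nu^2+M_{N,i}^2\,m_N^2\right)\ .
\end{equation}
Here $G_i$ is the phase space, $M_{\nu,i}$ and $M_{N,i}$ are the nuclear matrix elements (NME), and $m_\nu$ and $m_N$ are effective Majorana masses. We use the notation of Lisi, Marrone and Nath \cite{LMN}.

With exact data and exact NME, two isotopes determine both masses if they have different ratios
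\begin{equation}
\label{Ratio}
r_i=M_{N,i}/M_{\nu,i}\ .
\end{equation}
Multi-isotope tests were proposed in \cite{DeppischPas}, and the precision they require was estimated numerically in \cite{Gehman}. The algebra of non-interfering mechanisms was developed in \cite{Faessler,Meroni}, and their degeneracy with nuclear uncertainties was studied in \cite{Rotunno}. The largest double ratio of half-lives among isotope pairs was used as a figure of merit in \cite{Graf}, while a Bayesian analysis with correlated NME was presented in \cite{ADV}.

The work closest to ours is \cite{LMN}. Besides deriving upper bounds on $(m_\nu,m_N)$, it fitted prospective nEXO, LEGEND and CUPID signals for selected masses and NME sets. The mechanisms were separated at $2\sigma$ for some sets and not for others, and a wrong set could give a good but biased fit. Since then, mass limits have been updated with new data and ab initio NME \cite{Shickele,Todd}, and the stability of half-life ratios across nuclear methods has been surveyed \cite{Ishidoshiro}. Tracking detectors \cite{Detwiler} and positron-emitting modes \cite{Harz} have been examined as probes of long-range operators.

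These studies assess particular experimental configurations or particular ratios. To our knowledge, none determines what the \emph{best possible} multi-isotope program can achieve with given nuclear uncertainties. In this work we solve that problem, measuring the size of a program by the number of decays it records. We obtain lower and upper bounds that differ by less than two decays at $3\sigma$, without Gaussian or large-sample approximations.

Our tools come from sequential analysis \cite{Wald,Girshick,Chernoff,Oddball}. Convex duality has been used to build nearly optimal Poisson tests at fixed exposure \cite{GJN}, and the projective metric used below is known to govern other discrimination problems \cite{Reeb,Regula}. What is new here is the pair of matching bounds in Eq.~(\ref{Main}) and their consequences for $0\nu\beta\beta$ decay.

We first define a distance between mechanisms (Sec.~\ref{Sec:Distance}) and prove that it fixes the minimal number of decays (Sec.~\ref{Sec:Main}). We then evaluate it for independent NME errors (Sec.~\ref{Sec:Future}) and for correlated NME sets (Sec.~\ref{Sec:Corr}), and summarize (Sec.~\ref{Sec:End}). All numbers follow by elementary arithmetic from published inputs; no simulations are used.

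\section{Sets of nuclear matrix elements and their distance}
\label{Sec:Distance}

Consider $n$ isotopes with rates $S=(S_1,\dots,S_n)$, all positive. A hypothesis, such as ``light neutrinos only,'' allows a set $K$ of vectors $S$, obtained by varying the masses and the NME. We leave the overall mass scale free. Then $K$ is a cone: it contains every positive multiple of its elements.

We mostly assume that $K$ is convex. For a single mechanism, this holds whenever the squared NME range over a convex set. Examples are independent intervals, a correlated error ellipsoid, or all weighted averages of a list of calculations. Mixtures of mechanisms are treated in Sec.~\ref{Sec:Future}.

For two rate vectors, and for two hypotheses $K_0$ and $K_1$, we define
\begin{equation}
\label{Dist}
d(S,S')=\frac12\ln\frac{\max_i\,(S'_i/S_i)}{\min_i\,(S'_i/S_i)}\ ,\qquad
D=\inf_{S\in K_0,\ S'\in K_1}d(S,S')\ .
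\end{equation}
The function $d$ is one half of Hilbert's projective metric. It is symmetric, obeys the triangle inequality, and depends neither on the normalizations of $S$ and $S'$ nor on the $G_i$. For pure light versus pure heavy exchange with exact NME, $D$ reduces to
\begin{equation}
\label{Delta}
\Delta=\ln(r_+/r_-)\ ,\qquad r_+=\max_i r_i\ ,\qquad r_-=\min_i r_i\ .
\end{equation}

The distance has a dual description, which will provide the optimal exposures. Let $a$ and $b$ be nonzero vectors with nonnegative entries. Both $a\cdot S'/a\cdot S$ and $b\cdot S'/b\cdot S$ are weighted averages of the ratios $S'_i/S_i$. Therefore
\begin{equation}
\label{Weak}
\frac{a\cdot S}{b\cdot S}\le c_0\ \text{ on }K_0\quad\text{and}\quad
\frac{a\cdot S}{b\cdot S}\ge c_1\ \text{ on }K_1
\qquad\Longrightarrow\qquad D\ge\frac12\ln\frac{c_1}{c_0}\ .
\end{equation}
For convex cones with $D>0$ this bound is attained. More precisely, there are $a$ and $b$, with no isotope entering both, such that
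\begin{equation}
\label{Dual}
\frac{a\cdot S}{b\cdot S}\le e^{-D}\ \text{ on }K_0\ ,\qquad
\frac{a\cdot S}{b\cdot S}\ge e^{D}\ \text{ on }K_1\ .
\end{equation}

To prove Eq.~(\ref{Dual}), consider the vectors $(S'-S,\ e^{2D}S-S')\in\mathbb R^{2n}$ with $S\in K_0\cup\{0\}$ and $S'\in K_1\cup\{0\}$. They form a convex cone. None of them has all entries positive, since $S_i<S'_i<e^{2D}S_i$ for all $i$ would give $d(S,S')<D$. The cone can thus be separated by a hyperplane from the open positive orthant. Hence there are nonnegative vectors $p$ and $q$, not both zero, with
\begin{equation}
p\cdot(S'-S)+q\cdot(e^{2D}S-S')\le0
\end{equation}
for all such $S$ and $S'$. Setting $S'=0$ gives $e^{2D}q\cdot S\le p\cdot S$ on $K_0$. Setting $S=0$ gives $p\cdot S'\le q\cdot S'$ on $K_1$. As the rates are positive, the vanishing of either $p$ or $q$ would force that of the other, so both are nonzero. Then $a=e^Dq$ and $b=p$ satisfy Eq.~(\ref{Dual}).

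Finally, subtract $\min(a_i,b_i)$ from both $a_i$ and $b_i$. Neither vector becomes zero, since $(a-b)\cdot S$ takes both signs. The subtraction moves each ratio in Eq.~(\ref{Dual}) away from unity, so the inequalities are preserved, and no isotope now enters both vectors.

\section{Minimal number of decays}
\label{Sec:Main}

\subsection{Statistical setting and main result}

As in \cite{Review,LMN}, each search is modeled as a Poisson counting experiment. An exposure $k_i$, which includes the efficiency, yields on average $k_iS_i$ signal and $k_iB_i$ background events, with $B_i$ known.

A \emph{strategy} specifies how the exposures grow with time, when data taking stops, and which hypothesis is then chosen. All these decisions may depend on earlier data and on auxiliary random numbers. Any frequentist or Bayesian decision at fixed exposure is a special case. We require that the strategy stop with probability one, and choose the wrong hypothesis with probability at most $\alpha<1/2$, for every $S\in K_0\cup K_1$.

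Let $\Nev$ be the number of signal events recorded in all isotopes. The minimal number of decays, in the least favorable case and without background, is
\begin{equation}
\Nev_*=\inf_{\rm strategies}\ \sup_{S\in K_0\cup K_1}\langle\Nev\rangle_S\ .
\end{equation}
Our main result is that, \emph{for any number of isotopes and any two convex cones at distance $D>0$,}
\begin{equation}
\label{Main}
\boxed{\ \frac{2\Lambda}{D^2}\ \le\ \Nev_*\ \le\ \frac{2\Lambda}{D^2}+\frac{\Lambda}{6}+\frac{\sinh D}{2D}\ }\ ,
\qquad \Lambda=(1-2\alpha)\ln\frac{1-\alpha}{\alpha}\ .
\end{equation}
\emph{The lower bound also holds with arbitrary backgrounds and without convexity, and $\Nev_*=\infty$ if $D=0$.}

For one-sided $2\sigma$, $3\sigma$ and $5\sigma$ error probabilities, $2\Lambda=7.18$, $13.18$ and $30.1$, respectively. All numerical examples refer to $3\sigma$ ($\alpha=1.35\times10^{-3}$). In that case the two bounds differ by less than $1.7$ decays for $D\le1$.

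\subsection{Lower bound for any strategy}

Fix $S\in K_0$ and $S'\in K_1$. We may assume that $\langle\Nev\rangle_S=\sum_i\langle k_i\rangle_S\,S_i$ is finite. Put $u_i=S_i+B_i$ and $v_i=S'_i+B_i$, and let $n_i$ be the total counts at the end of the run. The rules of the strategy are the same under both hypotheses, so the log-likelihood ratio is
\begin{equation}
Z=\sum_i\left[n_i\ln(u_i/v_i)-k_i(u_i-v_i)\right]\ .
\end{equation}
Wald's identity $\langle n_i\rangle_S=u_i\langle k_i\rangle_S$ gives
\begin{equation}
\label{Info}
\langle Z\rangle_S=\sum_i\langle k_i\rangle_S\,I(u_i,v_i)\ ,\qquad I(u,v)=v-u+u\ln(u/v)\ .
\end{equation}

A standard argument \cite{Wald,Oddball} bounds $\langle Z\rangle_S$ from below. Let $P\ge1-\alpha$ and $P'\le\alpha$ be the probabilities of choosing $K_0$ under $S$ and $S'$. Under $S$, the conditional mean of $e^{-Z}$ is $P'/P$ given this verdict, and $(1-P')/(1-P)$ given the other. Jensen's inequality then yields
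\begin{equation}
\label{WaldBound}
\langle Z\rangle_S\ge P\ln\frac{P}{P'}+(1-P)\ln\frac{1-P}{1-P'}\ge\Lambda\ .
\end{equation}
The last step holds because, for $P>P'$, the middle expression increases with $P$ and decreases with $P'$.

We now bound $\langle Z\rangle_S$ from above. Background can only reduce $I$, since $(\partial_u+\partial_v)I=\ln(u/v)+1-u/v\le0$. Thus
\begin{equation}
I(u_i,v_i)\le I(S_i,S'_i)=S_i\,\phi(t_i)\ ,\qquad t_i=S'_i/S_i\ ,\qquad \phi(t)=t-1-\ln t\ .
\end{equation}
Let $d=d(S,S')$. Because $K_1$ is a cone, we are free to normalize $S'$ so that the largest and smallest $t_i$ are
\begin{equation}
t_\pm=\frac{d\,e^{\pm d}}{\sinh d}\ .
\end{equation}
Then $t_+-t_-=2d=\ln(t_+/t_-)$, so that $\phi(t_+)=\phi(t_-)$. By convexity of $\phi$,
\begin{equation}
\label{Kappa}
\phi(t_i)\le\frac{\phi(t_+)+\phi(t_-)}{2}=(d\coth d-1)+\ln\frac{\sinh d}{d}\le\frac{d^2}{3}+\frac{d^2}{6}=\frac{d^2}{2}\ .
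\end{equation}
(The same function bounds the relative entropy of distributions with a bounded range of likelihood ratios; see, e.g., \cite{Dong}.) Equations~(\ref{Info})--(\ref{Kappa}) give
\begin{equation}
\label{Pair}
\langle\Nev\rangle_S\ d^2(S,S')\ge2\Lambda\ .
\end{equation}
Letting $d(S,S')$ approach $D$ proves the lower bound in Eq.~(\ref{Main}), including the case $D=0$.

The same estimate applies to conventional sensitivity studies. The function minimized in \cite{LMN}, for true rates $S$ and test rates $S'$ at fixed exposures, is $\chi^2=2\sum_ik_iI(u_i,v_i)$. Minimizing it over the normalization of $S'$ therefore gives
\begin{equation}
\label{Asimov}
\chi^2_{\min}\le\langle\Nev\rangle_S\ d^2(S,S')\ .
\end{equation}

\subsection{A strategy that reaches the bound}

Take $a$ and $b$ from Eq.~(\ref{Dual}). They define two disjoint groups of isotopes. Run all detectors together, with exposures in the proportions $k_i\propto a_i+b_i$, and stop when one group leads the other by $J$ decays. Choose $K_1$ if group $a$ leads, and $K_0$ otherwise. This is the classical sequential comparison of two Poisson rates \cite{Wald,Girshick}, applied to the two groups.

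Without background, successive decays fall independently into the groups with odds $e^\theta=a\cdot S/b\cdot S$. By Eq.~(\ref{Dual}), the odds always favor the correct verdict, and $|\theta|\ge D$. The gambler's ruin formulas \cite{Feller} give
\begin{equation}
\label{Ruin}
P_{\rm error}=\frac{1-\tanh(J|\theta|/2)}{2}\ ,\qquad
\langle\Nev\rangle=J\,\frac{\tanh(J|\theta|/2)}{\tanh(|\theta|/2)}\ .
\end{equation}
They remain valid for $J=0$, understood as a coin toss. Neither quantity increases with $|\theta|$. For the second, this follows from $\partial_y\ln(\tanh Jy/\tanh y)=2J/\sinh2Jy-2/\sinh2y\le0$ for $J\ge1$. It is thus enough to consider $|\theta|=D$. Defining
\begin{equation}
z_J=\tanh\frac{JD}{2}\ ,\qquad g(z)=z\ln\frac{1+z}{1-z}\ ,
\end{equation}
we have $P_{\rm error}=(1-z_J)/2$ and $\langle\Nev\rangle=g(z_J)/[D\tanh(D/2)]$, while $g(1-2\alpha)=\Lambda$.

Let $j\ge0$ be the integer with $z_j\le1-2\alpha<z_{j+1}$. Before the run, draw $J\in\{j,\,j+1\}$ at random so that the mean of $z_J$ is $1-2\alpha$. The error probability is then at most $\alpha$.

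It remains to bound the mean of $g(z_J)$. Since $g$ is convex, its chord lies above it by at most $\frac14(z_{j+1}-z_j)[g'(z_{j+1})-g'(z_j)]$. With $y=(j+\frac12)D$ and $g'(z_J)=JD+\sinh JD$, the two factors are
\begin{align}
z_{j+1}-z_j&=\frac{2\sinh(D/2)}{\cosh y+\cosh(D/2)}\ ,\\
g'(z_{j+1})-g'(z_j)&=D+2\cosh y\,\sinh(D/2)\le2\sinh(D/2)\,(1+\cosh y)\ .
\end{align}
The mean of $g(z_J)$ is therefore at most $\Lambda+\sinh^2(D/2)$. For every allowed $S$,
\begin{equation}
\langle\Nev\rangle_S\le\frac{\Lambda+\sinh^2(D/2)}{D\tanh(D/2)}\le\frac{2\Lambda}{D^2}+\frac\Lambda6+\frac{\sinh D}{2D}\ ,
\end{equation}
where we used $x\coth x\le1+x^2/3$. This completes the proof of Eq.~(\ref{Main}).

\subsection{Backgrounds and other extensions}

($i$) The test can be adapted to backgrounds. Add artificial Poisson counts to the cleaner group, so that both have background $\beta=\max(a\cdot B,\,b\cdot B)$. The difference between the probabilities of the two groups is then multiplied by the purity $\eta=(a+b)\cdot S/[(a+b)\cdot S+2\beta]$. For all signals with $\eta\ge\eta_0$, the upper bound in Eq.~(\ref{Main}) holds with $D$ replaced by $D'$, where $\tanh(D'/2)=\eta_0\tanh(D/2)$. For small $D$, the bound grows by a factor of about $\eta_0^{-2}$.

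($ii$) Without convexity, as for a discrete list of NME sets, $D>0$ is still sufficient for a finite $\Nev_*$. Observe each isotope until it gives $J$ decays, and set $\hat S_i=J/k_i$. Then $k_iS_i$ is gamma distributed, and Chernoff's bound shows that $|\ln(\hat S_i/S_i)|\ge D/2$ has probability at most $2\exp[-J\phi(e^{-D/2})]$. If this happens for no isotope, then $d(\hat S,S)<D/2$ and the cone nearest to $\hat S$ is the correct one. Hence $\Nev_*\le n\lceil\ln(2n/\alpha)/\phi(e^{-D/2})\rceil$.

($iii$) In the approximation leading to Eq.~(\ref{Rate}), the two mechanisms have the same electron energy and angular distributions. Tracking then helps only by removing background, and cannot evade the lower bound. Electron helicities \cite{Dvali} or external information on the masses could do so. However, Eq.~(\ref{Pair}) uses only the free scale of the rival hypothesis. It thus still applies to a true light-neutrino signal with known $m_\nu$, as long as $m_N$ is free.

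($iv$) The residual light-heavy interference \cite{Ahmed} is absent for pure mechanisms. For mixtures it vanishes at a relative phase $\pi/2$. Allowing a free phase can therefore only enlarge the cones, and our lower bounds remain valid.

\section{Analysis of prospective searches with independent NME errors}
\label{Sec:Future}

\subsection{Exact distance between two mixtures}

Choose a set of central NME with $\Delta>0$, and put $\rho=m_N^2/m_\nu^2\in[0,\infty]$. An isotope with ratio $r$ has a heavy-neutrino share $F(r)=\rho r^2/(1+\rho r^2)$ of its rate. We parametrize $\rho$ by the average share
\begin{equation}
f=\frac1\Delta\int_{r_-}^{r_+}F(r)\,\frac{dr}{r}=\frac{1}{2\Delta}\ln\frac{1+\rho r_+^2}{1+\rho r_-^2}\ ,
\end{equation}
which increases from $0$ (light only) to $1$ (heavy only).

Let each NME differ from its central value by an unknown factor in $[e^{-\delta},e^{\delta}]$. A further factor common to all NME is harmless, so $\delta$ measures only the remaining error. We compare the hypotheses $f\le f_0$ and $f\ge f_1$, with $f_0<f_1$. At given masses, the rates fill the box
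\begin{equation}
\label{Box}
e^{-2\delta}S_i^c\le S_i\le e^{2\delta}S_i^c
\end{equation}
around the central prediction $S^c$. These inequalities, and the restrictions on $f$, are linear and homogeneous in $(S,m_\nu^2,m_N^2)$. Both hypotheses are thus convex cones. Their distance is
\begin{equation}
\label{Closed}
D=\max\left\{0,\ (f_1-f_0)\,\Delta-4\delta\right\}\ .
\end{equation}

To see this, take two mixtures with $f<\tilde f$, and put $w_i=\frac12\ln(\tilde S_i^c/S_i^c)$. As a function of $\ln r_i$, this has derivative $\tilde F-F\ge0$. The $w_i$ therefore span an interval of length $(\tilde f-f)\Delta$. The NME errors of the two hypotheses shift each $w_i$ independently by any amount in $[-2\delta,2\delta]$. They can shorten the interval by exactly $4\delta$, or reduce it to a point if it is shorter than that. Since $d$ is the length of the shifted interval, minimizing over $f\le f_0$ and $\tilde f\ge f_1$ gives Eq.~(\ref{Closed}).

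Equations~(\ref{Main}) and (\ref{Closed}) have three consequences. First, the hypotheses can be separated \emph{if and only if} $4\delta<(f_1-f_0)\Delta$. In that case, within the additive margin of Eq.~(\ref{Main}),
\begin{equation}
\label{Law}
\Nev_*\simeq\frac{2\Lambda}{\left[(f_1-f_0)\,\Delta-4\delta\right]^2}\ .
\end{equation}

Second, two isotopes suffice. Use those with ratios $r_+$ and $r_-$, with exposures giving equal central counting rates at $f=(f_0+f_1)/2$. The log-odds are then $\theta=(2f-f_0-f_1)\Delta$, up to an error of at most $4\delta$, so Eq.~(\ref{Dual}) holds. A third isotope can check the assumptions, but cannot save more than the additive margin.

Third, accurate ratios $r_i$ are not enough. The whole box in Eq.~(\ref{Box}) is already filled if $M_{\nu,i}$ and $M_{N,i}$ share the same error in each isotope, which leaves every $r_i$ unchanged. An isotope-dependent quenching of $g_A$ acts approximately in this way.

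This qualifies a suggestion made in \cite{LMN}, that a model-independent inequality $r_{\rm Te}>r_{\rm Ge}$ would permit separation. All fifteen NME sets compiled there obey the inequality. Yet the Ge/Te ratio of light NME in set 6 is $3.12/2.90=1.076$, while that of heavy NME in set 13 is $209.1/193.8=1.079$. These predictions are at distance $0.003$, and more than $10^6$ decays in Ge and Te are needed to tell them apart.

\subsection{Comparison with ton-scale projects}

\begin{table}[t]
\caption{\label{Tab:Sets} Pure light versus pure heavy exchange at $3\sigma$, for the NME sets in Table~I of \cite{LMN}, where the original calculations are referenced. The models are the shell model (SM), quasiparticle random phase approximation (QRPA), energy density functional (EDF) and interacting boson model (IBM). Sets 1--7 cover $^{136}$Xe, $^{76}$Ge and $^{130}$Te; sets 8--15 also cover $^{100}$Mo. Separation is impossible for $\delta\ge\Delta/4$, and needs more than $10^3$ decays for $\delta>\delta_{1000}$. A dash means that $10^3$ decays are too few even for $\delta=0$.}
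\begin{ruledtabular}
\begin{tabular}{rlccrrr}
Set & Model & Isotopes $(r_-,\,r_+)$ & $\Delta$ & $2\Lambda/\Delta^2$ & $\Delta/4$ [\%] & $\delta_{1000}$ [\%]\\
\hline
1 & SM & Ge, Te & 0.162 & 500 & 4.1 & 1.2\\
2 & SM & Ge, Te & 0.147 & 610 & 3.7 & 0.8\\
3 & SM & Ge, Xe & 0.483 & 56 & 12.1 & 9.2\\
4 & SM & Ge, Xe & 0.362 & 100 & 9.0 & 6.2\\
5 & SM & Ge, Te & 0.142 & 650 & 3.5 & 0.7\\
6 & QRPA & Ge, Te & 0.095 & 1500 & 2.4 & ---\\
7 & QRPA & Xe, Te & 0.206 & 310 & 5.2 & 2.3\\
8 & QRPA & Xe, Mo & 0.340 & 110 & 8.5 & 5.6\\
9 & QRPA & Ge, Xe & 0.178 & 420 & 4.4 & 1.6\\
10 & QRPA & Xe, Te & 0.470 & 60 & 11.8 & 8.9\\
11 & QRPA & Ge, Xe & 0.226 & 260 & 5.6 & 2.8\\
12 & QRPA & Ge, Xe & 0.174 & 430 & 4.4 & 1.5\\
13 & EDF & Ge, Te & 0.135 & 720 & 3.4 & 0.5\\
14 & IBM & Xe, Te & 0.046 & 6300 & 1.1 & ---\\
15 & IBM & Mo, Te & 0.397 & 83 & 9.9 & 7.1\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{Tab:Sets} gives the results for the most favorable comparison, $f_0=0$ and $f_1=1$. With exact NME, between about 60 and 6000 decays are needed. The critical error $\Delta/4$ lies between 1\% and 12\%. Independent errors of 20\% would make every set degenerate at any exposure.

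These requirements can be compared with the available statistics. For 10 ton years each, Ref.~\cite{LMN} assigns $k_i=622$, $403$ and $315$ (in units of $10^{26}$~y) to nEXO, LEGEND and CUPID, with $G_{\rm Xe}:G_{\rm Ge}:G_{\rm Mo}=14.78:2.40:16.15$. For either pure mechanism,
\begin{equation}
\langle\Nev\rangle=\frac{10^{26}\,{\rm y}}{T_{\rm Xe}}\left[622+65.4\,\frac{M_{\rm Ge}^2}{M_{\rm Xe}^2}+344\,\frac{M_{\rm Mo}^2}{M_{\rm Xe}^2}\right]\ .
\end{equation}
A signal at the KamLAND-Zen limit $T_{\rm Xe}=3.8\times10^{26}$~y \cite{KLZ} gives between 320 and 820 decays for the central values of sets 8--15, over a total background of about seven events. A budget of $10^3$ decays is thus generous. It requires $D\ge0.115$, namely $\delta\le\delta_{1000}=(\Delta-0.115)/4$. For ten of the fifteen sets, this means an accuracy better than 3\%, or cannot be met at all.

As a check, consider the benchmark $(m_\nu,m_N)=(20,0)$~meV of \cite{LMN}. Sets 8, 11, 13 and 15 give $\langle\Nev\rangle=73$, 87, 166 and 110, with $\Delta=0.340$, 0.226, 0.125 and 0.351 in (Xe, Ge, Mo). Equation~(\ref{Asimov}) limits the $\chi^2$ against pure heavy exchange to $8.4$, $4.4$, $2.6$ and $14$. This is consistent with the fits in \cite{LMN}, which found some $2\sigma$ separation for sets 8 and 15 and none for sets 11 and 13. It also shows that, for the first three sets, no redistribution of these decays among the three isotopes could give $\chi^2=9$.

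\section{Illustrative test with correlated NME sets}
\label{Sec:Corr}

Actual NME errors are correlated. In this case $D$ can be bracketed without any fit: a pair of predictions bounds it from above, and Eq.~(\ref{Weak}) bounds it from below.

As an example, suppose that the squared NME are an unknown weighted average of those in the QRPA sets 8--12. Table~\ref{Tab:Corr} lists the vectors $\mathsf L_s$ and $\mathsf H_s$ with components $x_i=M_i^2/M_{\rm Te}^2$, for light and heavy exchange in set $s$. Up to the irrelevant factors $G_i$, the vectors with $s=8,\dots,12$ generate the light-only and heavy-only cones.

\begin{table}[t]
\caption{\label{Tab:Corr} Squared NME relative to Te, from Table~I of \cite{LMN}, and the combination $W$ of Eq.~(\ref{W}). The last two rows are not part of the QRPA family.}
\begin{ruledtabular}
\begin{tabular}{r|cccc|cccc}
 & \multicolumn{4}{c|}{Light exchange, $\mathsf L_s$} & \multicolumn{4}{c}{Heavy exchange, $\mathsf H_s$}\\
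$s$ & $x_{\rm Xe}$ & $x_{\rm Ge}$ & $x_{\rm Mo}$ & $W$ & $x_{\rm Xe}$ & $x_{\rm Ge}$ & $x_{\rm Mo}$ & $W$\\
\hline
8 & 0.5293 & 1.7292 & 0.9506 & 2.572 & 0.3033 & 1.4071 & 1.0753 & 2.016\\
9 & 0.4328 & 1.6937 & 1.3132 & 2.511 & 0.4444 & 1.2192 & 1.1736 & 2.016\\
10 & 0.5111 & 1.5334 & 1.2007 & 2.415 & 0.1996 & 1.1452 & 1.1011 & 1.640\\
11 & 0.3141 & 1.7595 & 1.9270 & 2.584 & 0.3315 & 1.1818 & 1.6782 & 1.967\\
12 & 0.3169 & 1.6188 & 1.7920 & 2.414 & 0.3249 & 1.1718 & 1.6129 & 1.934\\
\hline
13 & & & & & 0.7363 & 1.1641 & 1.4405 & \\
15 & & & & & 0.6117 & 2.0511 & 0.6740 & \\
\end{tabular}
\end{ruledtabular}
\end{table}

If only (Xe, Ge, Mo) are measured, any four vectors obey a linear relation. For sets 8 and 11 it reads, with rounded coefficients,
\begin{equation}
0.388\,\mathsf L_8+0.612\,\mathsf L_{11}=1.012\,\mathsf H_8+0.274\,\mathsf H_{11}=(0.398,\ 1.748,\ 1.548)\ .
\end{equation}
All coefficients are positive, so the cones intersect and $D=0$. No exposure of these three isotopes can guarantee separation within the family.

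Adding Te removes the degeneracy. Consider
\begin{equation}
\label{W}
W=\left(1.165\,x_{\rm Xe}+x_{\rm Ge}+0.238\,x_{\rm Mo}\right)/x_{\rm Te}\ .
\end{equation}
Table~\ref{Tab:Corr} shows that $W\ge2.414$ for all five light generators and $W\le2.017$ for all five heavy ones. The same bounds then hold on the two cones, and Eq.~(\ref{Weak}) gives $D\ge0.0898$. Conversely, the vectors $0.74\,\mathsf L_{10}+0.26\,\mathsf L_{12}$ and $0.425\,\mathsf H_8+0.575\,\mathsf H_9$ have componentwise ratios $(1.198,\,1.197,\,1.197,\,1)$ in (Xe, Ge, Mo, Te), so that $D<0.0905$. Hence
\begin{equation}
D=0.090\ ,\qquad \Nev_*\simeq1.6\times10^3\ .
\end{equation}
The corresponding test sets Te against the other three isotopes, with $k_iG_i$ in the proportions $1.165:1:0.238:2.206$ for (Xe, Ge, Mo, Te). A lead of Te indicates heavy exchange.

The only pair of isotopes that separates these cones is (Ge, Te). It has $D=\frac12\ln(1.5334/1.4071)=0.043$ and needs about $7\times10^3$ decays. With correlated errors, using four isotopes therefore reduces the required statistics by more than a factor of four.

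This conclusion depends on the assumed family. If the EDF and IBM sets are also admitted, then in all four isotopes
\begin{equation}
\mathsf L_8=0.2015\,\mathsf H_8+0.1175\,\mathsf H_{11}+0.1015\,\mathsf H_{13}+0.5795\,\mathsf H_{15}\ ,
\end{equation}
again with rounded coefficients, and $D=0$.

Present ab initio ranges also give $D=0$ if treated as independent. For (Ge, Te, Xe), the light NME ranges quoted in \cite{Shickele} are $2.09$--$3.09$, $1.52$--$2.40$ and $1.08$--$1.90$. The benchmark short-range NME of \cite{Todd}, for the $\Delta_{\rm GO}$ interaction, are $(3.9,\,3.6,\,2.66)$. Multiplied by $0.6$, they fall inside all three ranges. At this accuracy, a guaranteed separation must rely on quantified correlations among isotopes.

\section{Summary and conclusions}
\label{Sec:End}

We have determined how many $0\nu\beta\beta$ decays are needed to separate light and heavy neutrino exchange through multi-isotope rates. For any convex NME uncertainties the answer is $2\Lambda/D^2$, up to an additive margin of less than two decays at $3\sigma$ in all cases considered (Sec.~\ref{Sec:Main}). No allocation of exposures or method of analysis can do better, and a comparison of the counts in two groups of isotopes reaches this limit. The argument uses only the sets of predicted rates, so it also applies to rate-based comparisons of other mechanisms.

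For independent NME errors, the requirement of unequal heavy-to-light ratios is replaced by the necessary and sufficient condition $(f_1-f_0)\Delta>4\delta$ (Sec.~\ref{Sec:Future}). With ton-scale statistics, most of the NME sets considered call for an isotope-to-isotope accuracy of a few percent or better. For correlated errors, an additional isotope can remove an exact degeneracy, as Te does within a QRPA family (Sec.~\ref{Sec:Corr}).

Our optimum refers to recorded decays in the least favorable allowed case, rather than to cost or detector mass, and its attainment assumes a small background. NME errors enter as allowed regions, without a probability distribution. Within this setting, the ability of a future NME calculation to identify the mechanism is measured by $D$, which can be evaluated once joint uncertainties for several isotopes are reported.

\end{document}
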